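\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\kno}{\mathcal K^n_o}
\newcommand{\kne}{\mathcal K^n_e}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Existence in the weighted $L^p$ Minkowski problem]
{A Short Proof of Existence in the Weighted $L^p$ Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted $L^p$ Minkowski problem asks whether a measure on the sphere is a
multiple of the weighted $L^p$ surface area measure of a convex body. For
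rotationally invariant weights, Langharst, Liu and Tang obtained solutions of
prescribed weighted volume for every $p\in\R$. We give a short, self-contained
proof in which one minimization problem serves for all $p$. For $p<0$, earlier
proofs approximate the data and use regularity theory for the Monge--Amp\`ere
equation. We replace these steps by one comparison: a long body is improved by
dilating it slightly and intersecting it with a ball. We also show by example
that the original statements need to be corrected in some degenerate cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Which measures on the unit sphere $\sn$ describe how the boundary of a convex
body $K\subset\R^n$ is distributed among its normal directions? If $n_K$ is the
Gauss map, that distribution is the surface area measure
$S_K(E)=\mathcal H^{n-1}(n_K^{-1}(E))$. By Minkowski's theorem
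\cite[Section 8.2]{Sch}, the measures that occur are the finite Borel measures
that have barycenter at the origin and are not concentrated on a closed
hemisphere. Lutwak \cite{Lut} asked the same question for $h_K^{1-p}dS_K$, where
$h_K$ is the support function. Livshyts \cite{Liv} asked it for surface area
weighted by a density.

Our setting combines the two. Throughout, $n\geq1$, the function
$\psi:(0,\infty)\to[0,\infty)$ is continuous, and
\[
d\mu(x)=\psi(|x|)\,dx
\]
is finite on bounded sets. We write $B$ for the Euclidean unit ball, $\kno$ for
the convex bodies with the origin in their interior, and $\kne$ for the
origin-symmetric ones. For $K\in\kno$ and $p\in\R$, put
\[
S^\mu_{K,p}(E)=\int_{n_K^{-1}(E)}\langle y,n_K(y)\rangle^{1-p}\,\psi(|y|)\,
d\mathcal H^{n-1}(y),\qquad S^\mu_p(K)=S^\mu_{K,p}(\sn).
\]

\subsection{Weighted Minkowski Problems}
The Gaussian case was opened by Huang, Xi and Zhao \cite{HXZ}. It was continued
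by Liu \cite{Liu} for $p>0$, by Feng, Liu and Xu \cite{FLX} for non-even data,
and by Feng, Hu and Xu \cite{FHX} for $p\leq0$. Liu and Tang \cite{LT} and Hu
\cite{Hu} treated generalized Gaussian weights. For even data and general even
weights, with $p$ positive and $\mu(K)$ not prescribed, see Kryvonos and
Langharst \cite{KL} and Huang and Li \cite{HL}. The subject of this note is the
main existence theorem of Langharst, Liu and Tang \cite[Theorem 1.4]{LLT},
together with its non-even companion \cite[Theorem 1.5]{LLT}. The first two
definitions below are taken from \cite{LLT} and \cite{BLYZ}, respectively.

\begin{definition}
The function $\psi$ has property \textbf{(D)}$_p$ if $t^{n-p}\psi(t)\to0$ as
$t\to\infty$.
\end{definition}

\begin{definition}
A finite Borel measure $\nu$ on $\sn$ satisfies the \emph{strict subspace
concentration inequality} if $\nu(V\cap\sn)<\frac{\dim V}{n}\,\nu(\sn)$ for all
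subspaces $V$ with $0<\dim V<n$.
\end{definition}

\begin{definition}
A level $a\in(0,\mu(\R^n))$ is \emph{regular} if $a=\mu(r_aB)$ for some $r_a>0$
with $\psi(r_a)>0$.
\end{definition}

Every level is regular if $\psi$ is positive. The same holds if $\psi$ is
non-increasing, since $\psi(r_a)=0$ would then give $a=\mu(\R^n)$. In general
almost every level is regular, by Sard's theorem for $r\mapsto\mu(rB)$. We begin
with even data.

\begin{theorem}\label{t:even}
Let $p\in\R$ and $a\in(0,\mu(\R^n))$. Let $\nu$ be an even finite Borel measure
on $\sn$ that is not concentrated on a closed hemisphere. Assume
\begin{enumerate}
\item if $p>0$: nothing further;
\item if $p=0$: either $\mu$ is finite, or $\psi(|\cdot|)\in L^q(\R^n)$ for some
$q\in(1,\infty]$ and $\nu$ satisfies the strict subspace concentration
inequality;
\item if $p<0$: $\psi$ is non-increasing and has property \textbf{(D)}$_p$.
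\end{enumerate}
Then there is $K\in\kne$ with $\mu(K)=a$ and
\begin{equation}\label{eq:weak}
S^\mu_p(K)\,\nu=\nu(\sn)\,S^\mu_{K,p}.
\end{equation}
If $a$ is regular, then $S^\mu_p(K)>0$, and so
\begin{equation}\label{eq:main}
\nu=\frac{\nu(\sn)}{S^\mu_p(K)}\,S^\mu_{K,p}.
\end{equation}
Conversely, if $K\in\kno$ and the density of $\mu$ is positive on $\partial K$,
then $S^\mu_{K,p}$ is not concentrated on a closed hemisphere.
\end{theorem}

A non-zero even measure is concentrated on a closed hemisphere exactly when it
is concentrated on a great subsphere, and strict subspace concentration excludes
both. Hence every case of \cite[Theorem 1.4]{LLT} is covered. For $p=0$ slightly
more is obtained: $q=\infty$ is allowed, and no subspace concentration is needed
when $\mu$ is finite, as was known for the Gaussian measure \cite{FHX}.

One correction is necessary. In \cite{LLT}, formula \eqref{eq:main} is stated at
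every level. When $p\geq0$, the hypotheses there allow levels that are not
regular, and then the denominator may vanish. Example~\ref{ex:level} shows, for
every $n$ and every $p\ge 0$, that at such a level there may be no body at all
satisfying \eqref{eq:main}. The form that holds at all levels is
\eqref{eq:weak}.

The same proof handles data without symmetry.

\begin{theorem}\label{t:general}
Let $p\in\R$, let $\mu$ be a probability measure, and let $a\in(\frac12,1)$. If
$p>0$ and $\mu$ has unbounded support, $a=\frac12$ is also allowed. If $p<0$,
assume that $\psi$ is non-increasing and has property \textbf{(D)}$_p$. Let
$\nu$ be a finite Borel measure on $\sn$ that is not concentrated on a closed
hemisphere. Then there is $K\in\kno$ with $\mu(K)=a$ that satisfies
\eqref{eq:weak}. If $a$ is regular and, in case $n=1$, also $\psi>0$ on
$(0,r_a]$, then \eqref{eq:main} holds.
\end{theorem}

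Apart from the vanishing denominator, this differs from \cite[Theorem 1.5]{LLT}
in two ways. First, for $p\leq0$ that statement admits data such as Lebesgue
measure on a hemisphere. For the Gaussian weight such data have no solution, by
the converse part of Theorem~\ref{t:even}. Second, it includes $a=\frac12$ for
all $p\geq0$. Example~\ref{ex:line} shows that, for $n=1$, this endpoint can
fail when $p=0$, and when $p>0$ and $\mu$ has bounded support. We do not decide
these two endpoint cases for $n\geq2$ and non-even $\nu$. The uniqueness and
small mass results of \cite{LLT} are not considered here.

\subsection{The Method}
As in \cite{Liu,FHX,LT,LLT}, we minimize the $p$-mean of $h_K$ with respect to
$\nu$ under a constraint on $\mu(K)$. The difficulty is to keep a minimizing
sequence bounded when $p<0$. In \cite{FHX,LT,LLT} this is done only for measures
that vanish on all great subspheres. General data are then reached by
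approximation, Caffarelli's regularity theory, and an a priori estimate for the
Monge--Amp\`ere equation.

None of this is needed. Intersecting a long body with $TB$ increases
$\int h_K^p\,d\nu$ by at least a constant times $T^p$. By \textbf{(D)}$_p$ the
mass lost is $o(T^p)$, and a dilation restores it at a cost of $o(T^p)$. So long
bodies are never close to optimal. Cutting off a distant part and restoring the
volume is a familiar way to show that isoperimetric regions are bounded; see
\cite{MP}. We have not seen it applied to this problem.

The remaining steps are short versions of known arguments, credited where they
occur. We use no lemma from \cite{LLT}, and no existence theorem for another
Minkowski problem.

Section~\ref{s:prelim} proves the variational formula and the converse
statement. Section~\ref{s:pos} reduces both theorems to the boundedness of a
minimizing sequence and settles $p>0$. Sections~\ref{s:zero} and \ref{s:neg}
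treat $p=0$ and $p<0$. The counterexamples are in Appendix~\ref{s:ex}, and the
proofs do not depend on them.

\section{Preliminaries}\label{s:prelim}

For $K\in\kno$, let $\rho_K(\theta)=\max\{t:t\theta\in K\}$, and put
\[
r(K)=\min_{\sn}h_K=\min_{\sn}\rho_K,\qquad R(K)=\max_{\sn}h_K=\max_{\sn}\rho_K.
\]
Let $\sigma$ be spherical Lebesgue measure (counting measure if $n=1$), and let
$G(s)=\int_0^s\psi(t)t^{n-1}dt$. This function is $C^1$ on $(0,\infty)$, and
\begin{equation}\label{eq:polar}
\mu(K)=\int_{\sn}G(\rho_K)\,d\sigma .
\end{equation}
For $\sigma$-almost every $\theta$, the body $K$ has a unique outer unit normal
$\alpha(\theta)$ at $\rho_K(\theta)\theta$ \cite[Theorem 2.2.5]{Sch}. The
substitution $y=\rho_K(\theta)\theta$ turns
$\langle y,n_K(y)\rangle\,d\mathcal H^{n-1}(y)$ into $\rho_K^n\,d\sigma$
\cite[Lemma 2.9]{HLYZ}. Thus, for bounded Borel $f$,
\begin{equation}\label{eq:pull}
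\int_{\sn}f\,dS^\mu_{K,p}
=\int_{\sn}f(\alpha)\,h_K(\alpha)^{-p}\,\psi(\rho_K)\rho_K^n\,d\sigma .
\end{equation}

The Wulff shape of a positive $g\in C(\sn)$ is
$[g]=\{x:\langle x,u\rangle\leq g(u)\text{ for all }u\in\sn\}$. It belongs to
$\kno$, is symmetric if $g$ is even, and satisfies $h_{[g]}\leq g$. Also
$[h_K]=K$. The following form of Aleksandrov's variational formula is known; see
\cite[Lemma 4.3]{HLYZ} and \cite{HXZ,KL}. The proof is the usual way of
differentiating a maximum \cite{Dan}.

\begin{lemma}\label{l:var}
Let $K\in\kno$, $f\in C(\sn)$ and $K_t=[h_Ke^{tf}]$. Then
\[
\frac{d}{dt}\Big|_{t=0}\mu(K_t)=\int_{\sn}f\,dS^\mu_{K,0}.
\]
\end{lemma}

\begin{proof}
Fix $\theta$ for which $\alpha(\theta)$ is defined. By the definition of $K_t$,
\[
\frac1{\rho_{K_t}(\theta)}
=\max_{u\in\sn}\frac{\langle\theta,u\rangle}{h_K(u)}\,e^{-tf(u)} .
\]
Let $u_t$ attain this maximum. For $t=0$ the only maximizer is
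$u_0=\alpha(\theta)$, so $u_t\to u_0$ as $t\to0$, by compactness. Testing the
maximum for $0$ with $u_t$, and the maximum for $t$ with $u_0$, gives
\[
tf(u_t)\leq\log\rho_{K_t}(\theta)-\log\rho_K(\theta)\leq tf(u_0).
\]
Hence the difference quotients of $\log\rho_{K_t}(\theta)$ at $t=0$ are bounded
by $\|f\|_\infty$ and tend to $f(\alpha(\theta))$. Since $G'$ is bounded on
compact subsets of $(0,\infty)$, dominated convergence lets us differentiate
\eqref{eq:polar} under the integral. The result is \eqref{eq:pull} with $p=0$.
\end{proof}

The next proposition contains the positivity and converse statements of both
theorems.

\begin{proposition}\label{p:positive}
Let $K\in\kno$ and $p\in\R$.
\begin{enumerate}
\item Suppose that $a=\mu(K)$ is regular. If $n=1$, suppose also that $K$ is
symmetric or that $\psi>0$ on $(0,r_a]$. Then $S^\mu_p(K)>0$.
\item If the density of $\mu$ is positive on $\partial K$, then $S^\mu_{K,p}$ is
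not concentrated on a closed hemisphere.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The difference $G(s)-G(r_a)$ has the sign of $s-r_a$, so \eqref{eq:polar}
gives $r(K)\leq r_a\leq R(K)$. If $n\geq2$ the sphere is connected, and if $n=1$
and $K$ is symmetric then $\rho_K$ is constant. In both cases $\rho_K$ takes the
value $r_a$. In the remaining case $\psi(r(K))>0$. So the continuous function
$\psi(\rho_K)$ is not identically zero, and \eqref{eq:pull} applies.

(2) By compactness, $S^\mu_{K,p}\geq cS_K$ for some $c>0$. For each $v\in\sn$,
the integral $\int\langle u,v\rangle_+\,dS_K(u)$ is the $(n-1)$-volume of the
projection of $K$ onto $v^\perp$, which is positive.
\end{proof}

\section{The case of positive p}\label{s:pos}

Until the last proof of this section, $p$ is any real number. Normalize
$\nu(\sn)=1$. Let $\mathcal C=\kne$ in the setting of Theorem~\ref{t:even}, and
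$\mathcal C=\kno$ in that of Theorem~\ref{t:general}. For positive
$g\in C(\sn)$, put
\[
M_p(g)=\Big(\int_{\sn}g^p\,d\nu\Big)^{1/p}\quad(p\neq0),\qquad
M_0(g)=\exp\int_{\sn}\log g\,d\nu,
\]
and write $M_p(K)=M_p(h_K)$. For every $p$, this mean is increasing in $g$ and
homogeneous of degree one. Consider
\begin{equation}\label{eq:min}
m=\inf\{M_p(K):K\in\mathcal C,\ \mu(K)\geq a\}.
\end{equation}
Large balls are admissible, so $m<\infty$. By \eqref{eq:polar}, a body with
$\mu(K)>a$ can be shrunk to have measure $a$, and this lowers $M_p$. So any
minimizer has measure $a$, and we may fix, for the rest of the proof, a sequence
\[
K_j\in\mathcal C,\qquad \mu(K_j)=a,\qquad M_p(K_j)\to m .
\]
There are three steps:
\begin{enumerate}
\item a minimizer satisfies \eqref{eq:weak};
\item a minimizer exists if $R(K_j)$ is bounded;
\item $R(K_j)$ is bounded.
\end{enumerate}
With Proposition~\ref{p:positive}, these prove both theorems. Only the last step
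depends on the sign of $p$.

\begin{lemma}\label{l:EL}
If $K$ attains the infimum \eqref{eq:min}, then $S^\mu_{K,p}=S^\mu_p(K)\,\nu$.
\end{lemma}

\begin{proof}
All test functions below are continuous, and even if $\mathcal C=\kne$. Suppose
$\int fh_K^p\,d\nu<0$. Then $t\mapsto M_p(h_Ke^{tf})$ has negative derivative at
$0$. So, for small $t>0$, the body $K_t=[h_Ke^{tf}]\in\mathcal C$ satisfies
$M_p(K_t)\leq M_p(h_Ke^{tf})<m$. This forces $\mu(K_t)<a=\mu(K)$, and
Lemma~\ref{l:var} gives
\[
\int fh_K^p\,dS^\mu_{K,p}=\int f\,dS^\mu_{K,0}\leq0 .
\]
Given $g$, apply this to $f=(g-c)h_K^{-p}$ with $c>\int g\,d\nu$, and let $c$
decrease to $\int g\,d\nu$. We get
$\int g\,dS^\mu_{K,p}\leq S^\mu_p(K)\int g\,d\nu$. Replacing $g$ by $-g$ gives
equality. If $\mathcal C=\kne$, both measures are even, so even test functions
suffice.
\end{proof}

\begin{lemma}\label{l:compact}
If $R(K_j)$ is bounded, then the infimum \eqref{eq:min} is attained.
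\end{lemma}

\begin{proof}
By Blaschke's selection theorem we may assume that $K_j$ converges to a compact
convex set $K$. For each $\eps>0$ we have $K_j\subset K+\eps B$ for large $j$,
so $\mu(K)\geq a$.

If $\mathcal C=\kne$, then $K$ is symmetric and has positive volume, so
$K\in\kne$. If $\mathcal C=\kno$ and $K\notin\kno$, then $K$ is a bounded subset
of a half-space whose boundary contains the origin. Then $\mu(K)\leq\frac12$,
with strict inequality if $\mu$ has unbounded support. This contradicts
$\mu(K)\geq a$. So $K\in\mathcal C$ in both cases. Finally,
$h_{K_j}\to h_K>0$ uniformly, and therefore $M_p(K)=m$.
\end{proof}

For the last step we need a uniform version of the hypotheses on $\nu$.

\begin{proposition}\label{p:uniform}
Let $X$ be a compact metric space, let $F:X\times\sn\to\R$ be continuous, and
suppose that $\nu\{F(x,\cdot)>0\}>\beta\geq0$ for all $x\in X$. Then there is
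$\delta\in(0,1)$ such that $\nu\{F(x,\cdot)>\delta\}>\beta+\delta$ for all
$x\in X$.
\end{proposition}

\begin{proof}
Otherwise there are $x_k\to x$ and $\delta_k\to0$ with
$\nu\{F(x_k,\cdot)>\delta_k\}\leq\beta+\delta_k$. Fatou's lemma then gives
$\nu\{F(x,\cdot)>0\}\leq\beta$.
\end{proof}

Take $X=\sn$, $F(v,u)=\langle v,u\rangle$ and $\beta=0$. Each $K\in\kno$
contains a point $R(K)v$ with $v\in\sn$, and then
$h_K(u)\geq R(K)\langle v,u\rangle$. Hence there is $\delta\in(0,1)$, depending
only on $\nu$, such that
\begin{equation}\label{eq:long}
\nu\{h_K>\delta R(K)\}>\delta\qquad\text{for all }K\in\kno .
\end{equation}

\begin{proof}[Proof of Theorems \ref{t:even} and \ref{t:general} for $p>0$]
By \eqref{eq:long}, $M_p(K_j)^p\geq\delta^{1+p}R(K_j)^p$. Thus $R(K_j)$ is
bounded.
\end{proof}

\section{The case when p is zero}\label{s:zero}

When $\mu$ is finite, the constraint keeps the bodies from becoming thin.

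\begin{proposition}\label{p:inradius}
Let $\mu$ be finite, and assume $a>\frac12$ if $\mathcal C=\kno$. Then there is
$r>0$ such that $r(K_j)\geq r$ for all $j$.
\end{proposition}

\begin{proof}
Let $w(s)=\mu\{x:0\leq x_1\leq s\}$. Since $\mu$ is finite, $w(s)\to0$ as
$s\to0$. The body $K_j$ lies in a half-space
$\{\langle x,u\rangle\leq r(K_j)\}$ with $u\in\sn$, and in the slab
$\{|\langle x,u\rangle|\leq r(K_j)\}$ if it is symmetric. By rotational
invariance, $a\leq\frac12+w(r(K_j))$ if $\mathcal C=\kno$, and
$a\leq2w(r(K_j))$ if $\mathcal C=\kne$.
\end{proof}

For infinite $\mu$ we use the entropy estimate of B\"or\"oczky, Lutwak, Yang and
Zhang \cite[Lemma 6.2]{BLYZ}, in a quantitative form. Bounds of this kind also
appear in \cite[Theorem 2.1]{BG}. The proof follows the idea of \cite{BLYZ}.

\begin{lemma}\label{l:entropy}
If $\nu$ satisfies the strict subspace concentration inequality, then there are
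$c>0$ and $\gamma\in(0,1)$ such that
\[
M_0(K)\geq c\,\vol_n(K)^{(1-\gamma)/n}R(K)^{\gamma}
\qquad\text{for all }K\in\kne .
\]
\end{lemma}

\begin{proof}
Let $P_V$ be the orthogonal projection onto a subspace $V$ of dimension
$i\in\{1,\dots,n-1\}$. Then $\nu\{u:P_Vu\neq0\}=1-\nu(V^\perp\cap\sn)>i/n$.
Proposition~\ref{p:uniform}, applied on each Grassmannian, gives
$\gamma\in(0,1)$ with $\nu\{u:|P_Vu|>\gamma\}>i/n+\gamma$ for all such $i$ and
$V$.

By John's theorem \cite{John}, there is a centered ellipsoid $E$ with
$E\subset K\subset\sqrt n\,E$. Let $s_1\geq\dots\geq s_n$ be its semi-axes, let
$V_i$ be the span of the first $i$ axes, and put
$A_i=\{u\in\sn:|P_{V_i}u|>\gamma\}$. Then $A_1\subset\dots\subset A_n=\sn$.
Since $K\supset s_i(B\cap V_i)$, we have $h_K\geq\gamma s_i$ on $A_i$. Using at
each point the first $A_i$ that contains it, we obtain
\[
\log h_K\geq\log(\gamma s_n)+\sum_{i=1}^{n-1}\mathbf 1_{A_i}\log\frac{s_i}{s_{i+1}} .
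\]
Put $s=(s_1\cdots s_n)^{1/n}$ and integrate:
\[
\log M_0(K)\geq\log(\gamma s_n)
+\sum_{i=1}^{n-1}\Big(\frac in+\gamma\Big)\log\frac{s_i}{s_{i+1}}
=\log(\gamma s)+\gamma\log\frac{s_1}{s_n}.
\]
As $s_n\leq s$, this gives $M_0(K)\geq\gamma s^{1-\gamma}s_1^\gamma$. To finish,
note that $\vol_n(K)\leq(\sqrt n\,s)^n\vol_n(B)$ and $R(K)\leq\sqrt n\,s_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:even} and \ref{t:general} for $p=0$]
If $\mu$ is finite, then $\log(h_{K_j}/r)\geq0$ by
Proposition~\ref{p:inradius}. Hence \eqref{eq:long} gives
\[
\log\frac{M_0(K_j)}r\geq\delta\log\frac{\delta R(K_j)}r ,
\]
and $R(K_j)$ is bounded. In the other case of Theorem~\ref{t:even}, H\"older's
inequality gives $a\leq\|\psi(|\cdot|)\|_{L^q}\vol_n(K_j)^{1-1/q}$. So the
volumes stay away from zero, and Lemma~\ref{l:entropy} bounds $R(K_j)$.
\end{proof}

\section{The case of negative p}\label{s:neg}

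Now $p<0$, and $\psi$ is non-increasing with property \textbf{(D)}$_p$. As
$T\to\infty$,
\begin{equation}\label{eq:tail}
\mu(\R^n\setminus TB)=\sigma(\sn)\int_T^\infty t^{n-p}\psi(t)\,t^{p-1}\,dt=o(T^p).
\end{equation}
In particular $\mu$ is finite, and Proposition~\ref{p:inradius} gives $r>0$ with
$r(K_j)\geq r$ for all $j$. We first check that dilation adds mass at a uniform
rate.

\begin{lemma}\label{l:growth}
There are $c,\eps_0>0$ such that $\mu((1+\eps)K_j)\geq a+c\eps$ for all $j$ and
all $\eps\in[0,\eps_0]$.
\end{lemma}

\begin{proof}
The level $a$ is regular, so we can choose $b>r_a$ and $\eps_0>0$ with
$\psi_0:=\psi((1+\eps_0)b)>0$. Then $\mu(bB)>a$. Write $\rho=\rho_{K_j}$ and
$\omega=\{\rho<b\}$. By \eqref{eq:polar},
\[
a\geq\sigma(\sn\setminus\omega)\,G(b)=\mu(bB)-\sigma(\omega)G(b),
\]
so $\sigma(\omega)\geq c_1:=(\mu(bB)-a)/G(b)>0$. On $\omega$ we have
$G((1+\eps)\rho)-G(\rho)\geq\eps r^n\psi_0$, and elsewhere this difference is
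nonnegative. Integrating proves the claim with $c=c_1r^n\psi_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:even} and \ref{t:general} for $p<0$]
For $T>0$ put $\eps=\mu(\R^n\setminus TB)/c$. By \eqref{eq:tail},
$\eps=o(T^p)$. So we can fix $T$ large enough that $\eps\leq\eps_0$ and
\[
\eta:=\delta(1-2^p)T^p-|p|\,r^p\eps>0 .
\]
Suppose that $K=K_j$ has $R(K)\geq2T/\delta$, and let
\[
L=\big((1+\eps)K\big)\cap TB .
\]
Then $L\in\mathcal C$, and Lemma~\ref{l:growth} gives
$\mu(L)\geq a+c\eps-\mu(\R^n\setminus TB)=a$. Hence $M_p(L)\geq m$.

Since $h_L\leq(1+\eps)h_K$ and $h_K\geq r$, on the whole sphere we have
\[
h_L^p-h_K^p\geq\big((1+\eps)^p-1\big)h_K^p\geq-|p|\,r^p\eps .
\]
By \eqref{eq:long}, $h_K\geq2T$ on a set of $\nu$-measure at least $\delta$.
Since $h_L\leq T$, on that set we have
\[
h_L^p-h_K^p\geq(1-2^p)T^p .
\]
Integrating these two bounds, and recalling that $p<0$ and $m\geq r>0$, we find
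\[
M_p(K_j)^p+\eta\leq M_p(L)^p\leq m^p .
\]
But $M_p(K_j)^p\to m^p$, and $\eta$ does not depend on $j$. Therefore
$R(K_j)<2T/\delta$ for all large $j$.
\end{proof}

\appendix

\section{Counterexamples}\label{s:ex}

The first example shows that regularity of the level cannot be dropped from
\eqref{eq:main}.

\begin{example}\label{ex:level}
Fix $n\geq1$ and $p\in\R$. For small $\eps>0$, let
\[
\psi(t)=(1-t)_++\eps\,(1-|t-2|)_+^n,\qquad a=\mu(B),\qquad\nu=\sigma .
\]
We claim that no $K\in\kno$ has $\mu(K)=a$ and $S^\mu_{K,p}=\lambda\sigma$ with
$\lambda>0$. For $p\geq0$ these data meet the hypotheses of
\cite[Theorem 1.4]{LLT}. After normalizing $\mu$, they also meet those of
\cite[Theorem 1.5]{LLT}.

Suppose that $K$ is such a body, and write $r=r(K)$ and $R=R(K)$. We first show
that
\begin{equation}\label{eq:maxpr}
r^{n-p}\psi(r)\leq\lambda\leq R^{n-p}\psi(R),
\end{equation}
by a comparison of the type used in \cite{Zhao}. Almost everywhere,
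$h_K(\alpha(\theta))\leq\rho_K(\theta)\leq h_K(\theta)$. By \eqref{eq:pull},
\[
\lambda\sigma(E)=\int_{\alpha^{-1}(E)}h_K(\alpha)^{-p}\psi(\rho_K)\rho_K^n\,d\sigma .
\]
If $E=\{h_K>t\}$ with $t<R$, then $\alpha^{-1}(E)\subset E$, and on
$\alpha^{-1}(E)$ both $h_K(\alpha)$ and $\rho_K$ lie in $(t,R]$. If
$E=\{h_K<t\}$ with $t>r$, then $E\subset\alpha^{-1}(E)$ up to a null set, and on
$E$ both lie in $[r,t)$. Divide by $\sigma(E)>0$ and let $t\to R$, respectively
$t\to r$. This gives \eqref{eq:maxpr}.

Now $\mu(K)=\mu(B)$ forces $R\geq1$, and $\psi(R)>0$ then forces $1<R<3$. Hence
\[
0<\mu(K\setminus B)=\mu(B\setminus K)=O(\eps).
\]
The body $K$ misses a cap $\{x\in B:\langle x,u\rangle>r\}$, so
$\frac12\leq r<1$ when $\eps$ is small. Put $d=\min\{R-1,1\}$. By
\eqref{eq:maxpr}, $1-r\leq6^{|n-p|}\eps d^n$, and so
\[
\mu(B\setminus K)\leq n\vol_n(B)(1-r)^2\leq C(n,p)\,\eps^2d^{2n}.
\]
On the other hand, $K$ contains $\frac12B$ and a point $x$ with $|x|=1+d$. It
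therefore contains the ball $(1-\frac d5)x+\frac d{10}B$, whose points have norm
between $1+\frac d2$ and $2$. Thus
\[
\mu(K\setminus B)\geq\vol_n(B)\,20^{-n}\eps\,d^{2n}.
\]
The last two estimates are incompatible once $\eps$ is small in terms of $n$ and
$p$.
\end{example}

The second example accounts for the remaining restrictions in
Theorem~\ref{t:general}.

\begin{example}\label{ex:line}
Let $n=1$ and $K=[-s,t]$ with $s,t>0$. Then $S^\mu_{K,p}$ has masses
$s^{1-p}\psi(s)$ at $-1$ and $t^{1-p}\psi(t)$ at $1$. In each case below, $\mu$
is a probability measure, $a$ is regular, and \eqref{eq:main} has no solution
with $\mu(K)=a$ when $\nu$ has masses $2$ and $1$.
\begin{enumerate}
\item Let $p=0$, $a=\frac12$ and $\psi(x)=1/(\pi(1+x^2))$. Then $\mu(K)=a$ means
$st=1$, and the two masses are equal.
\item Let $p=\frac12$, $a=\frac12$ and $\psi(x)=(1-x)_+$. Then $\mu(K)=a$ means
$s,t<1$ and $(1-s)^2+(1-t)^2=1$. The squared ratio of the masses is
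$(2-t)/(2-s)$, which lies in $(\frac12,2)$.
\item Let $p=1$, $a=\frac23$ and
$\psi(x)=\frac23\big((1-2x)_++(1-2|x-1|)_+\big)$. Then $\mu(K)=a$ means that
either $s,t\in[\frac12,\frac32]$ and $s+t=2$, or one of $s,t$ equals $\frac12$
and the other is at least $\frac32$. In both cases the two masses are equal.
\end{enumerate}
\end{example}

\end{document}
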